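\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\bdelta{\bar{\delta}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}

\title[A Telescoping Proof of Xin's Determinant Formula]{A Telescoping Proof of Xin's Determinant Formula\\ for Oscillating Tableaux of Bounded Height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xin showed that the exponential generating function for oscillating
tableaux of height at most $d$ and of arbitrary shape is a Toeplitz
determinant of Bessel functions. We prove this by a telescoping sum.
The only outside fact used is Vandermonde's determinant. Constant
terms, symmetrization, the symplectic denominator formula, and Schur
functions are not needed. The proof also counts the tableaux whose
shape contains a given rectangle with $d$ rows.
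\end{abstract}

\maketitle

\section{Introduction}

For $d\ge 1$, let
$W^d=\{\,\mu\in\ZZ^d:\mu_1>\dots>\mu_d>0\,\}$ be the \emph{Weyl
chamber}, and let $\bdelta=(d,d-1,\dots,1)$. Write $b_n(\mu)$ for the
number of $n$-step walks from $\bdelta$ to $\mu$ that never leave
$W^d$, each step being one of the unit vectors $\pm e_1,\dots,\pm e_d$.
Subtracting $\bdelta$ from each point turns such a walk into an
\emph{oscillating tableau} of height at most $d$ and of shape
$\mu-\bdelta$. For $s\in\ZZ$, put
\[
I_s=I_s(2t)=[z^s]\exp\bigl(t(z+z^{-1})\bigr),\qquad
J_s=J_s(2t)=I_s+I_{s-1}.
\]
Answering a question of Stanley, Xin counted these walks when the end
point is free.

\begin{thm}[Xin \cite{Xin}, Theorem 2]\label{t-main}
For every $d\ge1$,
\[
\sum_{n\ge0}\ \sum_{\mu\in W^d}b_n(\mu)\frac{t^n}{n!}
=\det\bigl(J_{i-j}(2t)\bigr)_{1\le i,j\le d}.
\]
\end{thm}

Our purpose is to give a short proof of Theorem \ref{t-main} from
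first principles. The model is the case $d=1$. There the walks ending
at $m$ have generating function $I_{m-1}-I_{m+1}=J_{1-m}-J_{-m}$, and
the sum over $m>0$ telescopes to $J_0$. We show that the sum
telescopes in every dimension. Since a telescoping sum may be started
anywhere, we obtain a little more.

\begin{thm}\label{t-general}
For every $d\ge1$ and $k\ge0$,
\[
\sum_{n\ge0}\ \sum_{\mu_1>\dots>\mu_d>k}b_n(\mu)\frac{t^n}{n!}
=\det\bigl(J_{i-j-k}(2t)\bigr)_{1\le i,j\le d}.
\]
\end{thm}

Theorem \ref{t-main} is the case $k=0$. In terms of tableaux, the
condition $\mu_d>k$ says that the shape contains the rectangle
$(k^d)$.

Section 2 fixes notation and compares the argument with earlier work.
In Section 3 we write the generating function for a fixed end point as
an iterated difference of one determinant. In Section 4 we sum these
differences over the chamber.

\section{Notations and connections}

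\subsection{Notations}
Let $\chi(A)$ be $1$ or $0$ according as $A$ holds or fails. The
definition of $I_s$ gives at once
\begin{equation}\label{e-Bessel}
I_{-s}=I_s,\qquad \frac{\partial}{\partial t}I_s=I_{s-1}+I_{s+1},\qquad
I_s\big|_{t=0}=\chi(s=0),\qquad I_s\in t^{|s|}\QQ[[t]].
\end{equation}

We work with functions $\phi$ on $\ZZ^d$ taking values in $\QQ$ or
$\QQ[[t]]$. The \emph{shift operators} $(R_i\phi)(\mu)=\phi(\mu+e_i)$
are invertible and commute with each other. Put
\[
L_j=(1-R_j)\prod_{i<j}(1-R_iR_j),\qquad
E_d=L_1\cdots L_d=\prod_{i=1}^d(1-R_i)\prod_{1\le i<j\le d}(1-R_iR_j).
\]
We call $\phi$ \emph{antisymmetric} if it changes sign whenever two
coordinates are exchanged. It then vanishes at every point with a
repeated coordinate. A polynomial in the shifts that is symmetric in
$R_i$ and $R_j$ commutes with the exchange of $\mu_i$ and $\mu_j$.
Hence, if $\phi$ is antisymmetric, then so is $E_d\phi$, and $L_d\phi$
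is antisymmetric in its first $d-1$ coordinates.

\subsection{Connections}
Nothing in this subsection is used in the proofs.

The only earlier proof of Theorem \ref{t-main} that we know is Xin's.
It begins with the Grabiner--Magyar determinant \cite{GM} for a fixed
end point, an instance of the reflection principle \cite{GZ}. In
\cite[Section 3]{Xin} that determinant is obtained by checking a
recursion, a boundary condition, and an initial condition. We borrow
this standard method for Proposition \ref{p-walks}, which is another
form of the same count. The saving comes in the sum over end points:
\[
\begin{array}{l||l}
\text{Used in \cite[Section 4]{Xin}} & \text{Used here}\\ \hline
\text{constant terms of multivariate Laurent series} & \text{not needed}\\
\text{symmetrization over $\mathfrak S_d$, and its reversal} & \text{not needed}\\
\text{the denominator formula for $Sp(2d)$ (quoted)} & \text{Vandermonde's determinant}\\
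\text{Schur functions as quotients of alternants} & \text{not needed}\\
\text{Littlewood's formula for $\sum_\lambda s_\lambda$ (quoted)} & \text{telescoping (proved in full)}
\end{array}
\]
Semistandard relatives of these tableaux occur in last passage
percolation. Their enumeration there rests on RSK correspondences
together with group integrals or identities for classical group
characters, and so takes more machinery than Xin's proof. See
Baik--Rains \cite{BR}, Betea \cite{Betea}, and Bisi--Zygouras
\cite{BZ}.

Our Lemma \ref{l-telescope} is an operator form of Littlewood's
formula, as we explain at the end of the paper. Bressoud
\cite{Bressoud1,Bressoud2} proved formulas of this type by induction
on the number of variables, summing over the smallest part last, and
our induction follows the same order. For alternants, our two-term
identity \eqref{e-two} amounts to the identity
\[
\sum_{i=1}^d(1-x_i)\prod_{j\ne i}\frac{x_j(1-x_ix_j)}{x_j-x_i}
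=1-x_1\cdots x_d,
\]
which, with denominators cleared, underlies \cite{Bressoud1}. Writing
determinants with shift operators and discarding terms with a repeated
index are also classical devices; see Tamvakis \cite{Tamvakis} and van
Leeuwen \cite{vL}.

We add two observations. First, the walk count is $E_d$ applied to a
function whose value at $\bdelta$ is already Xin's determinant, so
nothing has to be converted before or after the summation. Second, in
operator form the two-term identity reduces to the fact that $d$ can
be written in exactly one way as $2r+\epsilon$ with
$\epsilon\in\{0,1\}$.

\section{Operator Form of the Reflection Principle}

Define an antisymmetric function on $\ZZ^d$ by
\[
T(\mu)=\det\bigl(J_{\bdelta_j-\mu_i}\bigr)_{1\le i,j\le d}
=\det\bigl(I_{\mu_i-\bdelta_j}+I_{\mu_i-\bdelta_j+1}\bigr)_{1\le i,j\le d}.
\]
The determinant in Theorem \ref{t-general} is $T(k+d,\dots,k+1)$.

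\begin{prop}\label{p-walks}
For $\mu\in W^d$, we have
$\displaystyle\sum_{n\ge0}b_n(\mu)\frac{t^n}{n!}=(E_dT)(\mu)$.
\end{prop}

\begin{proof}
Let $g=E_dT$, $H(\mu)=I_{\mu_1}\cdots I_{\mu_d}$, and
$U_i=R_i+R_i^{-1}$. Since $R_i$ acts only on the $i$th factor of $H$,
Vandermonde's determinant gives
\[
T=\det\bigl((1+R_i)R_i^{-\bdelta_j}\bigr)H
=\prod_i(1+R_i)R_i^{-1}\prod_{i<j}(R_i^{-1}-R_j^{-1})\,H.
\]
As $(1-R_iR_j)(R_i^{-1}-R_j^{-1})=U_i-U_j$, it follows that
\begin{equation}\label{e-g}
g=\prod_i(R_i^{-1}-R_i)\prod_{i<j}(U_i-U_j)\,H.
\end{equation}
We check three properties of $g$.
\begin{enumerate}
\item[(i)] \emph{We have $\partial g/\partial t=(U_1+\dots+U_d)g$.}
This holds for $H$ by \eqref{e-Bessel}, and hence for every shift of
$H$.

\item[(ii)] \emph{We have $g(\mu)=0$ if $\mu$ has a repeated
coordinate or if $\mu_d=0$.} The first case holds because $g$ is
antisymmetric. For the second, $H$ is even in $\mu_d$. Every factor in
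\eqref{e-g} preserves parity in $\mu_d$ except $R_d^{-1}-R_d$, which
reverses it. So $g$ is odd in $\mu_d$.

\item[(iii)] \emph{At $t=0$, we have $g(\mu)=\chi(\mu=\bdelta)$ for
$\mu\in W^d$.} At $t=0$ the matrix defining $T(\bdelta)$ is
unitriangular, so $T(\bdelta)=1$. Any other $\nu$ with $\nu\ge\bdelta$
coordinatewise has either a repeated coordinate or a coordinate
exceeding $d$. This gives two equal rows or a zero row, so $T(\nu)=0$.
The claim follows because $\mu\ge\bdelta$ and $E_d$ is a polynomial in
$R_1,\dots,R_d$ with constant term $1$.
\end{enumerate}
Write $g=\sum_n g_nt^n/n!$, and let $\mu\in W^d$. By (i),
$g_{n+1}(\mu)$ is the sum of $g_n$ over the $2d$ neighbors of $\mu$.
By (ii), the neighbors outside $W^d$ contribute nothing. Removing the
last step of a walk gives the same recursion for $b_n$, and $g_0=b_0$
on $W^d$ by (iii). Hence $g_n=b_n$ on $W^d$ for all $n$.
\end{proof}

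\section{Summation over the Weyl Chamber}

\subsection{Telescoping Lemma}
On antisymmetric functions, summation over the chamber undoes $E_d$,
just as summation over a half-line undoes $1-R_1$.

\begin{lem}\label{l-telescope}
Let $\phi:\ZZ^d\to\QQ$ be antisymmetric with finite support. Then for
every integer $k$,
\[
\sum_{\mu_1>\dots>\mu_d>k}(E_d\phi)(\mu)=\phi(k+d,\dots,k+1).
\]
\end{lem}

\begin{proof}
We first show that, for $d\ge1$,
\begin{equation}\label{e-two}
(L_d\phi)(d,\dots,1)=\phi(d,\dots,1)-\phi(d+1,\dots,2).
\end{equation}
Expand $L_d=(1-R_d)\prod_{i<d}(1-R_iR_d)$. Each term adds $1$ to some
$r$ of the first $d-1$ coordinates, and changes the last coordinate to
$p=1+r+\epsilon$, where $\epsilon\in\{0,1\}$ records the choice made
in the factor $1-R_d$. The sign of the term is $(-1)^{p-1}$.

Only terms with distinct coordinates can contribute. So the $r$ raised
coordinates must be the first $r$, and the first $d-1$ coordinates
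then read $d+1,d,\dots,2$ with $d+1-r$ left out. Since
$1\le p\le d+1$, just two possibilities remain.
\begin{itemize}
\item If $p=1$, then $r=\epsilon=0$, and the term is $\phi(d,\dots,1)$.
\item If $p=d+1-r$, then $d=2r+\epsilon$. This has exactly one
solution, and it satisfies $0\le r\le d-1$. Moving $p$ into its place,
past $2,\dots,p-1$, takes $p-2$ exchanges. So the term is
$(-1)^{p-1}(-1)^{p-2}\phi(d+1,\dots,2)=-\phi(d+1,\dots,2)$.
\end{itemize}
This proves \eqref{e-two}.

Now use induction on $d$, the case $d=0$ (with $E_0=1$) being trivial.
Fix $\mu_d=m$. We have $E_d=E_{d-1}L_d$, and $L_d\phi$ is antisymmetric
and finitely supported in its first $d-1$ coordinates. The induction
hypothesis, followed by \eqref{e-two} for the translate
$(R_1\cdots R_d)^{m-1}\phi$, gives
\begin{align*}
\sum_{\mu_1>\dots>\mu_{d-1}>m}(E_d\phi)(\mu_1,\dots,\mu_{d-1},m)
&=(L_d\phi)(m+d-1,\dots,m)\\
&=\phi(m+d-1,\dots,m)\\
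&\qquad-\phi(m+d,\dots,m+1).
\end{align*}
The sum over $m>k$ telescopes to $\phi(k+d,\dots,k+1)$.
\end{proof}

For example, when $d=3$, six of the eight terms of $(L_3\phi)(3,2,1)$
have a repeated coordinate. The other two are $\phi(3,2,1)$ and
$\phi(4,2,3)=-\phi(4,3,2)$.

\subsection{Proof of Theorems \ref{t-main} and \ref{t-general}}
Fix $n$, and let $\phi(\mu)$ be the coefficient of $t^n/n!$ in
$T(\mu)$. Then $\phi$ is antisymmetric. It has finite support, because
by \eqref{e-Bessel} the $i$th row of the matrix defining $T(\mu)$ is
divisible by $t^{n+1}$ when $|\mu_i|>n+d$. For $k\ge0$, Proposition
\ref{p-walks} and Lemma \ref{l-telescope} give
\begin{align*}
\sum_{\mu_1>\dots>\mu_d>k}b_n(\mu)
&=\sum_{\mu_1>\dots>\mu_d>k}(E_d\phi)(\mu)\\
&=\phi(k+d,\dots,k+1)
=\left[\frac{t^n}{n!}\right]\det\bigl(J_{i-j-k}\bigr)_{1\le i,j\le d}.
\end{align*}
This is Theorem \ref{t-general}, and $k=0$ gives Theorem
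\ref{t-main}.\qed

\medskip
As an illustration, for $d=2$ and $k=1$ the determinant is
\[
J_{-1}^2-J_0J_{-2}=\frac{t^2}{2!}+2\,\frac{t^3}{3!}+10\,\frac{t^4}{4!}+\cdots.
\]
The coefficient $10$ counts the oscillating tableaux of length $4$ and
height at most $2$ whose shape has two rows. There are three of shape
$(3,1)$, two of shape $(2,2)$, and five of shape $(1,1)$.

\subsection{Littlewood's Formula}
The symmetric function identity that is quoted in \cite{Xin} comes out
here as a by-product. Let $a_\mu(x)=\det(x_i^{\mu_j})_{1\le i,j\le d}$,
viewed as a function of $\mu$. Expanding the determinant shows that
$P(R_1,\dots,R_d)a_\mu=P(x_1,\dots,x_d)a_\mu$ for every symmetric
polynomial $P$. Applying Lemma \ref{l-telescope} with $k=0$ to the
coefficient of each monomial in $a_\mu(x)$, we obtain
\[
\prod_i(1-x_i)\prod_{i<j}(1-x_ix_j)\sum_{\mu\in W^d}a_\mu(x)=a_{\bdelta}(x).
\]
Since $a_\mu/a_{\bdelta}$ is the Schur function $s_{\mu-\bdelta}$,
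this is Littlewood's formula.

We end with a question. By the reflection principle for
$\mathfrak S_d$, the determinant $T(\bdelta)$ also counts walks in the
larger region $\mu_1>\dots>\mu_d$, with no positivity condition, from
$\bdelta$ to one of the points $\bdelta+e_1+\dots+e_r$, where
$0\le r\le d$. Can the cancellation in \eqref{e-two} be turned into an
equally short bijection between these walks and those of Theorem
\ref{t-main}?

\begin{thebibliography}{99}

\bibitem{BR}
J. Baik and E. M. Rains, Algebraic aspects of increasing subsequences,
\emph{Duke Math. J.}, \textbf{109} (2001) 1--65.

\bibitem{Betea}
D. Betea, On the combinatorics of last passage percolation in a
quarter square and $\mathrm{GOE}^2$ fluctuations, arXiv:1809.06792.

\bibitem{BZ}
E. Bisi and N. Zygouras, Transition between characters of classical
groups, decomposition of Gelfand--Tsetlin patterns and last passage
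percolation, arXiv:1905.09756.

\bibitem{Bressoud1}
D. M. Bressoud, Elementary proof of MacMahon's conjecture,
\emph{J. Algebraic Combin.}, \textbf{7} (1998) 253--257.

\bibitem{Bressoud2}
D. M. Bressoud, Elementary proofs of identities for Schur functions
and plane partitions, \emph{Ramanujan J.}, \textbf{4} (2000) 69--80;
arXiv:math/9808107.

\bibitem{GZ}
I. M. Gessel and D. Zeilberger, Random walk in a Weyl chamber,
\emph{Proc. Amer. Math. Soc.}, \textbf{115} (1992) 27--31.

\bibitem{GM}
D. J. Grabiner and P. Magyar, Random walks in Weyl chambers and the
decomposition of tensor powers, \emph{J. Algebraic Combin.},
\textbf{2} (1993) 239--260.

\bibitem{vL}
M. A. A. van Leeuwen, Schur functions and alternating sums,
\emph{Electron. J. Combin.}, \textbf{11} (2) (2006) A5.

\bibitem{Tamvakis}
H. Tamvakis, The theory of Schur polynomials revisited,
\emph{Enseign. Math.}, \textbf{58} (2012) 147--163.

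\bibitem{Xin}
G. Xin, Determinant formulas relating to tableaux of bounded height,
\emph{Adv. in Appl. Math.}, \textbf{45} (2010) 197--211;
arXiv:0704.3381 (whose numbering we use).

\end{thebibliography}
\end{document}
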